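\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\1}{\mathbf{1}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[Young's inequality on quantum tori]
{Young's inequality on quantum tori: Beckner's constant, subtori and stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sukochev, Tastankul, Tulenov and Zanin proved Young's inequality, with constant one, for the convolution of two operators on quantum tori. For $1<p,q,r<\infty$ with $1+\frac1r=\frac1p+\frac1q$, we show that
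\[
\|x\star y\|_r\leq A\|x\|_p\|y\|_q+C\|\widehat x\|_{\ell_\infty}\|\widehat y\|_{\ell_\infty},
\]
where $A<1$ is Beckner's constant for the real line and $C$ depends only on $p$ and $q$. The constant $A$ is optimal in every dimension and for all deformation parameters. The remainder is in fact of stretched exponential size, and this type of decay is also optimal. We determine all extremizers of the original inequality and prove a stability estimate of sharp order. The main tool is a Young inequality relative to an arbitrary subtorus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\theta$ be a real skew-symmetric $d\times d$ matrix. The quantum torus $\T^d_\theta$ is obtained from the ordinary torus by twisting the product of the characters $e_n$, $n\in\Z^d$, with the cocycle $e^{\pi i\langle n,\theta m\rangle}$. Much of classical Fourier analysis survives this deformation; see Chen, Xu and Yin \cite{CXY} and Xiong, Xu and Yin \cite{XXY}. Recently, Sukochev, Tastankul, Tulenov and Zanin \cite{STTZ} defined a convolution
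\[
\star:L_1(\T^d_{\theta_1})\times L_1(\T^d_{\theta_2})\to L_1(\T^d_{\theta_1+\theta_2}),
\qquad \widehat{x\star y}(n)=\widehat x(n)\widehat y(n),
\]
and proved in \cite[Theorem~4.1]{STTZ} that
\begin{equation}\label{eq:intro-Young}
\|x\star y\|_r\leq\|x\|_p\|y\|_q,\qquad 1+\frac1r=\frac1p+\frac1q .
\end{equation}
Their sequel \cite{STTZ2} contains an O'Neil inequality, again with constant one. In both cases equality holds for $x=y=\1$.

On the real line the constant one is not optimal. For $1<p,q,r<\infty$, Beckner \cite{Beckner} and Brascamp and Lieb \cite{BL} showed that the best constant is
\begin{equation}\label{eq:A}
A=A_pA_qA_{r'}<1,\qquad A_p=\bigl(p^{1/p}/(p')^{1/p'}\bigr)^{1/2}.
\end{equation}
In this paper we show that $A$ also governs convolution on every quantum torus, unless both factors have a large Fourier coefficient. For nonzero $x$ and $y$, put
\begin{equation}\label{eq:b}
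b=b(x,y)=\min\left\{\frac{\|\widehat x\|_{\ell_\infty}}{\|x\|_p},\
\frac{\|\widehat y\|_{\ell_\infty}}{\|y\|_q}\right\}\in(0,1].
\end{equation}
Our main result, Theorem~\ref{thm:main}, is the following strengthening of \eqref{eq:intro-Young} for $1<p,q,r<\infty$:
\begin{equation}\label{eq:intro-main}
\|x\star y\|_r\leq
\min\Bigl\{1-c(1-b),\ A+C\exp(-b^{-\gamma})\Bigr\}\,\|x\|_p\|y\|_q .
\end{equation}
The positive constants $c,C,\gamma$ depend on $p$ and $q$, but not on $d$, $\theta_1$ or $\theta_2$. No positivity or localization is assumed. In particular,
\begin{equation}\label{eq:intro-additive}
\|x\star y\|_r\leq A\|x\|_p\|y\|_q+C\|\widehat x\|_{\ell_\infty}\|\widehat y\|_{\ell_\infty}.
\end{equation}
Moreover, equality holds in \eqref{eq:intro-Young} for nonzero $x,y$ only when they are multiples of Fourier generators with the same index.

Both bounds in \eqref{eq:intro-main} are sharp for each fixed $d,\theta_1,\theta_2$. The constant $A$ cannot be lowered, the exponential remainder is optimal up to the value of $\gamma$, and $1-b$ cannot be replaced by a smaller power; see Proposition~\ref{prop:optimal}. For the boundary exponents Beckner's constant equals one, so \eqref{eq:intro-additive} holds in the whole range of \eqref{eq:intro-Young}.

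The proof rests on a second refinement of \eqref{eq:intro-Young}. Let $E_\Gamma$ be the conditional expectation onto the subtorus with frequencies in a subgroup $\Gamma\subset\Z^d$. Theorem~\ref{thm:relative} states that
\begin{equation}\label{eq:intro-relative}
\|x\star y\|_r\leq\bigl\|(E_\Gamma x^p)^{1/p}\star(E_\Gamma y^q)^{1/q}\bigr\|_r,
\qquad x,y\geq0.
\end{equation}
For $\Gamma=\{0\}$ the right-hand side is $\|x\|_p\|y\|_q$, and for cyclic $\Gamma$ it is the norm of a convolution on the ordinary circle. The difficulty is to choose a cyclic $\Gamma$ for which concentrated operators remain concentrated. Freiman's theorem gives a choice that preserves a small part of the concentration. We then descend from $\Z^d$ to $\Gamma$ through subgroups of index two and show that, for extremizing sequences, all of it is preserved.

For $\theta_1=\theta_2=0$, the constant $A$ for concentrated functions can be deduced from the Riesz--Sobolev inequality on compact connected abelian groups; see Christ and Iliopoulou \cite{CI} and the related work of Satomi \cite{Satomi}. To our knowledge, that rearrangement inequality is not available on quantum tori. In the noncompact quantum setting, sharp Hausdorff--Young and Young inequalities have been obtained in \cite{QX} and \cite{QY}; we do not use them. Extremizers of Young's inequality with constant one were studied by Fournier \cite{Fournier} for groups and by Liu, Wang and Wu \cite{LWW} for quantum groups.

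Several of our steps adapt known ideas. In the commutative case, \eqref{eq:intro-relative} is the familiar application of Young's inequality along the cosets of a subgroup. The analytic family in its proof is of the kind used by Beigi \cite{Beigi} for R\'enyi divergences. Section~\ref{sec:layers} follows the concentration-compactness method of Lions \cite{Lions}. Level-set decompositions and Freiman's theorem were applied to near-extremizers by Christ \cite{ChristYoung,ChristHY}, and Section~\ref{sec:stability} follows the scheme of Bianchi and Egnell \cite{BE}.

Section~\ref{sec:prelim} fixes notation and lists the results that we quote. Inequality \eqref{eq:intro-relative} is proved in Section~\ref{sec:relative}. Sections~\ref{sec:layers} and~\ref{sec:Beckner} give the second bound in \eqref{eq:intro-main}, and Section~\ref{sec:stability} gives the first. Section~\ref{sec:main} combines them and treats optimality.

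\section{Preliminaries}\label{sec:prelim}

Fix $1<p,q,r<\infty$ with $1+\frac1r=\frac1p+\frac1q$, and put
\[
(p_1,p_2,p_3)=(p,q,r'),\qquad s_j=\frac1{p_j},\qquad \eta=\min_j(1-s_j).
\]
Then $s_1+s_2+s_3=2$, $0<\eta\leq\frac13$, $s_j\geq2\eta$, and $s_i+s_l\geq1+\eta$ for $i\neq l$. Unless another dependence is indicated, $c$ and $C$ are positive constants depending only on $p$ and $q$.

\subsection{Quantum tori and convolution}

The algebra $L_\infty(\T^d_\theta)$ is generated by unitaries $e_n=e_n^\theta$ with
\[
e_ne_m=e^{\pi i\langle n,\theta m\rangle}e_{n+m},\qquad e_n^*=e_{-n},\qquad\tau(e_n)=\delta_{n,0}.
\]
We write $\tau$ for the trace of every torus, $\widehat x(n)=\tau(xe_{-n})$, and $\alpha_t(e_n)=e^{in\cdot t}e_n$ for the canonical action. By \cite[Proposition~3.1 and Lemma~3.7]{STTZ}, the formulas
\[
\mathcal T(e_n^{\theta_1+\theta_2})=e_n^{\theta_1}\otimes e_n^{\theta_2},
\qquad \kappa(e_n^\theta)=e_{-n}^{-\theta}
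\]
define a normal trace-preserving $*$-homomorphism and a normal trace-preserving $*$-anti-isomorphism, respectively. The map $\kappa$ is isometric on each $L_p$. The convolution is determined by
\[
\tau((x\star y)a)=(\tau\otimes\tau)((x\otimes y)\mathcal T(a)),
\]
and it is positive when $x$ and $y$ are positive \cite[Proposition~3.5]{STTZ}.

For a subgroup $\Gamma\subset\Z^d$, let $E_\Gamma$ be the average of $\alpha_t$ over the annihilator of $\Gamma$. It is a trace-preserving conditional expectation, and it is the Fourier multiplier with symbol $\1_\Gamma$.

\subsection{The trilinear form}

A \emph{triple} is $x=(x_1,x_2,x_3)$ with $x_j\in L_{p_j}(\T^d_{\theta_j})$ and $\theta_1+\theta_2+\theta_3=0$. It is \emph{normalized} if $\|x_j\|_{p_j}=1$ for each $j$. In a sequence of triples, the dimension and the parameters may vary from term to term. Put
\[
\Lambda(x)=\tau\bigl((x_1\star x_2)\kappa(x_3)\bigr).
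\]
This form is nonnegative on positive triples, and $\|x_1\star x_2\|_r$ is the maximum of $|\Lambda(x)|$ over $\|x_3\|_{p_3}=1$. By \eqref{eq:intro-Young},
\begin{equation}\label{eq:Young}
|\Lambda(x)|\leq\prod_{j=1}^3\|x_j\|_{1/\sigma_j},
\qquad \sigma\in[0,1]^3,\quad \sigma_1+\sigma_2+\sigma_3=2,
\end{equation}
and we use $\Lambda$ for all these exponents. If one entry is in $L_1$ and the other two are in $L_2$, approximation by polynomials gives
\begin{equation}\label{eq:Fourier}
\Lambda(x)=\sum_{n\in\Z^d}\widehat x_1(n)\widehat x_2(n)\widehat x_3(n).
\end{equation}
In particular, the three entries play symmetric roles.

For $v\neq0$, the element $e_v$ is a Haar unitary and $e_{lv}=e_v^l$. We therefore identify the range of $E_{\Z v}$ with functions on $\R/\Z$. On these functions,
\begin{equation}\label{eq:circle-form}
\Lambda(f_1,f_2,f_3)=\iint f_1(t_1)f_2(t_2)f_3(-t_1-t_2)\,dt_1\,dt_2 .
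\end{equation}

\subsection{Quoted results}

\begin{itemize}
\item[(B)] \emph{Sharp Young inequality} \cite{Beckner,BL}. On $\R$, the modulus of the integral \eqref{eq:circle-form} is at most $A\prod_j\|f_j\|_{p_j}$. Equality holds for suitable centred Gaussians.

\item[(R)] \emph{Rearrangement on the circle} \cite{Baernstein,FL}. For nonnegative functions on $\R/\Z$, the integral \eqref{eq:circle-form} does not decrease when all $f_j$ are replaced by their symmetric decreasing rearrangements.

\item[(F)] \emph{Balog--Szemer\'edi--Gowers and Freiman theorems} \cite[Sections~2.5 and~5.4]{TV}. For each $M\geq1$ there is $M'\geq1$ with the following property. Let $S$ be a nonempty finite subset of a torsion-free abelian group, and suppose that $n_1-n_2=n_3-n_4$ has at least $|S|^3/M$ solutions in $S$. Then there is a proper generalized arithmetic progression $P$ of rank at most $M'$ with $|P|\leq M'|S|$ and $|S\cap P|\geq|S|/M'$.

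\item[(U)] \emph{Uniform convexity} \cite[Section~5]{PX}. If $1<u<\infty$ and $a,a'$ are unit vectors in a noncommutative $L_u$-space, then
\[
\|a-a'\|_u^{\max(2,u)}\leq C_u\bigl(1-\tfrac12\|a+a'\|_u\bigr).
\]
\end{itemize}

\section{Young inequalities relative to a subtorus}\label{sec:relative}

\begin{lem}[Cauchy--Schwarz inequality]\label{lem:CS}
For bounded $u_j$ and $v_j$,
\[
|\Lambda(u_1^*v_1,u_2^*v_2,u_3^*v_3)|^2\leq
\Lambda(u_1^*u_1,u_2^*u_2,u_3^*u_3)\,\Lambda(v_1^*v_1,v_2^*v_2,v_3^*v_3).
\]
Consequently, every triple satisfies
\begin{equation}\label{eq:modulus}
|\Lambda(x)|^2\leq\Lambda(|x_1^*|,|x_2^*|,|x_3^*|)\,\Lambda(|x_1|,|x_2|,|x_3|).
\end{equation}
\end{lem}

\begin{proof}
Put $V(u)=(u_1\otimes u_2)\mathcal T(\kappa(u_3))$. Since $\kappa(u_3^*v_3)=\kappa(v_3)\kappa(u_3)^*$, traciality gives
\[
\Lambda(u_1^*v_1,u_2^*v_2,u_3^*v_3)=(\tau\otimes\tau)\bigl(V(u)^*V(v)\bigr).
\]
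This proves the first inequality. If $x_j=w_j|x_j|$ is bounded, take $u_j=|x_j|^{1/2}w_j^*$ and $v_j=|x_j|^{1/2}$. The general case of \eqref{eq:modulus} follows by truncating $|x_j|$.
\end{proof}

For a positive triple $x$, define the positive triple $x_\Gamma$ by
\[
(x_\Gamma)_j=\bigl(E_\Gamma x_j^{p_j}\bigr)^{1/p_j}.
\]
Its entries have the same $L_{p_j}$-norms as those of $x$.

\begin{thm}[Relative Young inequality]\label{thm:relative}
For every positive triple $x$ and every subgroup $\Gamma\subset\Z^d$,
\[
\Lambda(x)\leq\Lambda(x_\Gamma).
\]
In particular, \eqref{eq:intro-relative} holds.
\end{thm}

\begin{proof}
Write $E=E_\Gamma$, $\rho_j=x_j^{p_j}$ and $a_j=E\rho_j$. Suppose first that each $\rho_j$ is bounded and invertible. For $\zeta\in\mathbb C^3$, set
\[
g_j=a_j^{(s_j-\zeta_j)/2},\qquad
F(\zeta)=\Lambda\bigl(g_1\rho_1^{\zeta_1}g_1,\ g_2\rho_2^{\zeta_2}g_2,\ g_3\rho_3^{\zeta_3}g_3\bigr).
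\]
The function $F$ is entire, it is bounded when $\operatorname{Re}\zeta$ is bounded, and $F(s)=\Lambda(x)$.

Let $\operatorname{Re}\zeta=(1,1,0)$. Apply Lemma~\ref{lem:CS} with $u_j^*=g_j\rho_j^{\zeta_j/2}$ and $v_j=\rho_j^{\zeta_j/2}g_j$. The operator $u_3^*u_3=v_3^*v_3=a_3^{s_3}$ has Fourier support in $\Gamma$. By \eqref{eq:Fourier}, we may therefore apply $E$ to the first two entries of each factor on the right-hand side. For $j=1,2$,
\[
E(u_j^*u_j)=E(g_j\rho_jg_j^*)=g_ja_jg_j^*=a_j^{s_j},
\qquad E(v_j^*v_j)=g_j^*a_jg_j=a_j^{s_j}.
\]
Hence $|F(\zeta)|\leq\Lambda(x_\Gamma)$. The same bound holds when $\operatorname{Re}\zeta$ is $(1,0,1)$ or $(0,1,1)$. By the three lines theorem, $\sigma\mapsto\sup_{t\in\R^3}|F(\sigma+it)|$ is logarithmically convex. Since
\[
s=(1-s_3)(1,1,0)+(1-s_2)(1,0,1)+(1-s_1)(0,1,1)
\]
is a convex combination, we obtain $F(s)\leq\Lambda(x_\Gamma)$.

For bounded $\rho_j$, apply this to $\rho_j+\varepsilon\1$ and let $\varepsilon\to0$. In general, apply it to $\min(\rho_j,k)$. We have $\min(\rho_j,k)^{s_j}\to x_j$ in $L_{p_j}$, while $(E\min(\rho_j,k))^{s_j}\leq a_j^{s_j}$ by operator monotonicity. Positivity of $\Lambda$ gives the assertion. Taking the supremum over positive $x_3$ of norm one yields \eqref{eq:intro-relative}.
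\end{proof}

\section{Spectral layers and concentration}\label{sec:layers}

Let $x$ be a normalized triple and put $\rho_j=|x_j|^{p_j}$. For a Borel set $B\subset\R$, define
\[
x_j^B=x_j\1_{\exp B}(\rho_j),\qquad
\nu_x(B)=\frac12\sum_{j=1}^3s_j\|x_j^B\|_{p_j}^{p_j},
\]
and write $x^B=(x_1^B,x_2^B,x_3^B)$. Then $\nu_x$ is a probability measure with $\nu_x((-\infty,t])\leq e^t$. The weighted arithmetic--geometric mean inequality and the definition of $\nu_x$ give
\begin{equation}\label{eq:mass}
\prod_{j=1}^3\|x_j^B\|_{p_j}\leq\nu_x(B)^2,
\qquad \|x_j-x_j^B\|_{p_j}\leq C\nu_x(B^c)^\eta .
\end{equation}

\begin{lem}[Interaction of layers]\label{lem:layers}
Let $x$ be a normalized triple.
\begin{enumerate}
\item[(i)] We have $|\Lambda(x)|\leq C\sup_{h\in\Z}\nu_x([h,h+1))$.
\item[(ii)] For integers $h$ and $R\geq1$, put
\[
B=[h-2R,h+2R),\qquad B'=[h-3R,h+3R)\setminus[h-R,h+R).
\]
If $B_1,B_2,B_3\in\{B,B^c\}$ are not all equal, then
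\[
|\Lambda(x_1^{B_1},x_2^{B_2},x_3^{B_3})|\leq C\bigl(e^{-\eta R/2}+\nu_x(B')\bigr).
\]
\end{enumerate}
\end{lem}

\begin{proof}
For $m\in\Z$, write $x_{j,m}=x_j^{[m,m+1)}$ and $w_m=\nu_x([m,m+1))$. Functional calculus gives
\[
\|x_{j,m}\|_{1/\sigma}\leq Ce^{m(s_j-\sigma)}w_m^{\sigma},\qquad0<\sigma\leq1.
\]
Given $(m_1,m_2,m_3)\in\Z^3$, choose $i\neq l$ with $m_i$ maximal and $m_l$ minimal, and put $D=m_i-m_l$. Use \eqref{eq:Young} with $\sigma_i=s_i+\eta$, $\sigma_l=s_l-\eta$, and the third exponent unchanged. We obtain
\begin{equation}\label{eq:layers}
|\Lambda(x_{1,m_1},x_{2,m_2},x_{3,m_3})|\leq Ce^{-\eta D}\bigl(w_{m_1}^2+w_{m_2}^2+w_{m_3}^2\bigr).
\end{equation}
When one index is fixed, the sum of $e^{-\eta D/2}$ over the other two is at most $C$. Thus $|\Lambda(x)|\leq C\sum_mw_m^2$, which implies (i).

In (ii), the terms with $D>R$ contribute at most $Ce^{-\eta R/2}$. In each remaining term, one index lies in $B$, another lies outside $B$, and $D\leq R$. All three indices then lie in $B'$, so these terms contribute at most $C\nu_x(B')$.
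\end{proof}

For a sequence of normalized triples $x^{(k)}$, we abbreviate $\nu_{x^{(k)}}$ to $\nu_k$.

\begin{definition}
The sequence $x^{(k)}$ \emph{concentrates} if $\nu_k((-\infty,t])\to0$ for every $t\in\R$. It is \emph{tight at the heights} $N_k=e^{h_k}$ if $h_k\to\infty$ and
\[
\lim_{R\to\infty}\liminf_{k\to\infty}\nu_k([h_k-R,h_k+R])=1 .
\]
Let $A_*$ be the least number in $[A,1]$ such that $\limsup_k|\Lambda(x^{(k)})|\leq A_*$ for every concentrating sequence.
\end{definition}

We will show in Section~\ref{sec:Beckner} that $A_*=A$.

\begin{lem}[Splitting]\label{lem:splitting}
Let $x^{(k)}$ be normalized triples and let $h_k\in\Z$. After passing to a subsequence, the limit
\[
\omega=\lim_{R\to\infty}\lim_{k\to\infty}\nu_k([h_k-R,h_k+R)),\qquad R\in\mathbb N,
\]
exists, and $\ell=\limsup_k|\Lambda(x^{(k)})|$ satisfies:
\begin{enumerate}
\item[(i)] $\ell\leq\omega^2+A_*(1-\omega)^2$, if $h_k=0$;
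\item[(ii)] $\ell\leq A_*(1-\omega)^2$, if $h_k=0$ and $\|\widehat x_1^{(k)}\|_{\ell_\infty}\to0$;
\item[(iii)] $\ell\leq A_*\bigl(\omega^2+(1-\omega)^2\bigr)$, if the sequence concentrates.
\end{enumerate}
\end{lem}

\begin{proof}
The subsequence is obtained by the diagonal procedure. Let $B_k$ and $B_k'$ be the sets of Lemma~\ref{lem:layers} associated with $h_k$ and $R_k$. If $R_k\to\infty$ slowly enough, then $\nu_k(B_k)\to\omega$ and $\nu_k(B_k')\to0$. All mixed terms then tend to zero. Omitting the superscript $(k)$, we get
\begin{equation}\label{eq:split}
\begin{split}
\Lambda(x)&=\Lambda(x^{B_k})+\Lambda(x^{B_k^c})+o(1),\\
\Lambda(x^{B_k})&=\Lambda(x_1,x_2^{B_k},x_3^{B_k})+o(1).
\end{split}
\end{equation}

Suppose that $G_k$ are Borel sets with $\nu_k(G_k\cap(-\infty,t])\to0$ for every $t$. Then
\begin{equation}\label{eq:piece}
|\Lambda(x^{G_k})|\leq A_*\nu_k(G_k)^2+o(1).
\end{equation}
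Indeed, this is trivial along a subsequence on which one of the norms $\|x_j^{G_k}\|_{p_j}$ tends to zero. Along a subsequence on which all three are bounded below, the normalizations of $x^{G_k}$ concentrate, and \eqref{eq:piece} follows from \eqref{eq:mass}.

In case (iii), \eqref{eq:piece} applies to both $B_k$ and $B_k^c$. If $h_k=0$, it applies to $B_k^c$, because $\nu_k((-\infty,-2R_k])\leq e^{-2R_k}$. In case (i), we bound $|\Lambda(x^{B_k})|$ by $\nu_k(B_k)^2$. In case (ii), \eqref{eq:Fourier} gives
\[
|\Lambda(x_1,x_2^{B_k},x_3^{B_k})|\leq\|\widehat x_1\|_{\ell_\infty}\|x_2^{B_k}\|_2\|x_3^{B_k}\|_2
\leq\|\widehat x_1\|_{\ell_\infty}e^{4R_k},
\]
which tends to zero if $R_k$ grows slowly enough. The three assertions now follow from \eqref{eq:split}.
\end{proof}

\begin{corollary}[Tightness]\label{cor:tight}
Let $x^{(k)}$ be normalized triples such that $\liminf_k|\Lambda(x^{(k)})|\geq A_*$. Assume one of the following:
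\begin{enumerate}
\item[(a)] $\limsup_k\nu_k((-\infty,t])\leq A/2$ for every $t$;
\item[(b)] $\|\widehat x_1^{(k)}\|_{\ell_\infty}\to0$.
\end{enumerate}
Then a subsequence is tight at some heights $N_k$.
\end{corollary}

\begin{proof}
First apply Lemma~\ref{lem:splitting} with $h_k=0$. Under (a), we have $\omega\leq A/2$, and (i) gives $\omega\bigl((1+A_*)\omega-2A_*\bigr)\geq0$. Hence $\omega=0$. Under (b), the same conclusion follows from (ii). Thus a subsequence concentrates.

By Lemma~\ref{lem:layers}(i), there are integers $h_k$ with $\nu_k([h_k,h_k+1))\geq c$ for large $k$. Concentration forces $h_k\to\infty$. Apply Lemma~\ref{lem:splitting}(iii) with these $h_k$. Now $\omega\geq c$ and $\omega^2+(1-\omega)^2\geq1$, so $\omega=1$.
\end{proof}

\section{Beckner's constant}\label{sec:Beckner}

\subsection{Choice of a commutative subtorus}

A vector $v\in\Z^d$ is \emph{primitive} if it belongs to a basis of $\Z^d$.

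\begin{lem}\label{lem:line}
For every $K\geq1$ there is $\delta=\delta(K)>0$ with the following property. Let $N\geq1$, and let $z\in L_\infty(\T^d_\theta)$ satisfy $0\leq z\leq KN$ and $\tau(z)\leq K$. Suppose that
\[
S=\{n\in\Z^d:|\widehat z(n)|\geq1/K\}
\]
has at least $N/K$ elements. Then there are a primitive vector $v$ and an operator $g$ in the range of $E_{\Z v}$ such that
\[
0\leq g\leq\1,\qquad\tau(g)\leq\delta^{-1}N^{-\delta},\qquad\tau(zg)\geq K^{-3}.
\]
\end{lem}

\begin{proof}
Since $\|z\|_2^2\leq K^2N$, the set $S$ is finite. For $F\subset S$, put $w_F=\sum_{n\in F}\lambda_ne_{-n}$, where $|\lambda_n|=1$ and $\lambda_n\widehat z(n)=|\widehat z(n)|$. Then $\tau(zw_F)\geq|F|/K$. The Cauchy--Schwarz inequality for the positive functional $\tau(z\,\cdot)$ gives
\begin{equation}\label{eq:differences}
K^{-3}|F|^2\leq\tau(zw_F^*w_F)\leq\sum_{n,m\in F}|\widehat z(n-m)| .
\end{equation}
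Let $\mathcal E$ be the number of solutions of $n_1-n_2=n_3-n_4$ in $S$. For $F=S$, the last sum is at most $\mathcal E^{1/2}\|z\|_2$. Therefore
\[
\mathcal E\geq K^{-8}N^{-1}|S|^4\geq K^{-9}|S|^3 .
\]

Let $P$ and $M'$ be given by (F) with $M=K^9$. The longest side of $P$ has length
\[
L\geq|P|^{1/M'}\geq\bigl(N/(KM')\bigr)^{1/M'}.
\]
Since $P$ is proper, it is a disjoint union of arithmetic progressions of length $L$. One of them meets $S$ in a set $F$ with $|F|\geq L/M'^2\geq\delta N^\delta$. Choose a primitive $v$ with $F-F\subset\Z v$, and put $g=|F|^{-2}w_F^*w_F$. Then $0\leq g\leq\1$ and $\tau(g)=1/|F|$. The remaining assertion is \eqref{eq:differences}.
\end{proof}

\begin{lem}\label{lem:direction}
Let $x^{(k)}$ be positive normalized triples, tight at the heights $N_k$, with $\liminf_k\Lambda(x^{(k)})\geq A$. There are a number $0<a\leq1$, depending on the sequence, and primitive vectors $v_k$ such that
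\begin{equation}\label{eq:direction}
\nu_{x^{(k)}_\Gamma}\bigl([a\log N_k,\infty)\bigr)\geq a
\end{equation}
for all large $k$ and all subgroups $\Gamma$ containing $v_k$.
\end{lem}

\begin{proof}
We omit the index $k$, which is assumed large. By tightness and \eqref{eq:mass}, there is a fixed $R$ such that $\Lambda(x^B)\geq A/2$ for $B=[\log N-R,\log N+R]$. Put $z_j=N^{1-s_j}x_j^B$. Then
\[
0\leq z_j\leq e^R\rho_j,\qquad z_j\leq e^RN,\qquad\|z_j\|_2^2\leq e^{2R}N,
\qquad\Lambda(z)\geq AN/2 .
\]
If $S=\{n:|\widehat z_1(n)|\geq1/K\}$, then \eqref{eq:Fourier} gives
\[
AN/2\leq e^{3R}|S|+K^{-1}e^{2R}N .
\]
Thus Lemma~\ref{lem:line} applies to $z_1$ with a sufficiently large fixed $K$. Let $v$, $g$ and $\delta$ be as in that lemma. If $v\in\Gamma$, then $E_\Gamma g=g$, and so
\begin{align*}
\tau\bigl((E_\Gamma\rho_1-N^a)_+\bigr)&\geq\tau\bigl((E_\Gamma\rho_1-N^a)g\bigr)
=\tau(\rho_1g)-N^a\tau(g)\\
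&\geq e^{-R}K^{-3}-\delta^{-1}N^{a-\delta}.
\end{align*}
The left-hand side of \eqref{eq:direction} is at least $s_1/2$ times this quantity. Any sufficiently small $a<\delta$ therefore works.
\end{proof}

\subsection{An estimate on the circle}

\begin{lem}\label{lem:circle}
There are $\varepsilon_0,c>0$ with the following property. If $T\geq16$ and $f_1,f_2,f_3$ are probability densities on $\R/\Z$ with $\sum_j\int\min(f_j,T)\leq\varepsilon_0$, then
\[
\Lambda(f_1^{s_1},f_2^{s_2},f_3^{s_3})\leq A+6\exp(-cT^c).
\]
\end{lem}

\begin{proof}
Denote the left-hand side by $Y$. By (R), we may assume that each $f_j$ is symmetric decreasing on $[-\frac12,\frac12]$. We may also assume that $Y>A$. Put
\[
m(R)=\max_j\int_{|t|>R}f_j(t)\,dt .
\]
Since $f_j(t)\leq1/(2|t|)$, the hypothesis gives $m(R)\leq\varepsilon_0$ for $R\geq1/T$.

Let $R\leq\frac14$, and regard $Y$ as an integral over the points of $[-\frac12,\frac12]^3$ with $t_1+t_2+t_3\in\Z$. If all $|t_j|\leq R$, then $t_1+t_2+t_3=0$. By (B), this region contributes at most $A(1-m(R))^\eta\leq A-A\eta\,m(R)$. At every other point there are $i\neq l$ with $|t_i|>R$ and $|t_l|>R/2$. By \eqref{eq:Young}, each of the six ordered pairs $(i,l)$ contributes at most $m(R/2)^{s_i+s_l}$. Hence
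\begin{equation}\label{eq:circle}
Y\leq A-A\eta\,m(R)+6\,m(R/2)^{1+\eta},\qquad0<R\leq\tfrac14 .
\end{equation}

Choose $\varepsilon_0\leq1/e$ with $6\varepsilon_0^{\eta/2}\leq A\eta$. Since $Y>A$, inequality \eqref{eq:circle} implies
\[
m(R)\leq m(R/2)^{1+\eta/2},\qquad 2/T\leq R\leq\tfrac14 .
\]
Iterating $J=\lfloor\log_2(T/8)\rfloor$ times, we obtain
\[
m(\tfrac18)\leq\exp\bigl(-(1+\eta/2)^J\bigr)\leq\exp(-cT^c).
\]
It remains to take $R=\frac14$ in \eqref{eq:circle}.
\end{proof}

\subsection{Descent to the circle}

\begin{proposition}\label{prop:descent}
Let $x^{(k)}$ be normalized triples, tight at the heights $N_k$, with $\liminf_k|\Lambda(x^{(k)})|\geq A_*$. There is $a'>0$, depending on the sequence, such that
\[
|\Lambda(x^{(k)})|\leq A+\exp(-N_k^{a'})
\]
for all large $k$.
\end{proposition}

\begin{proof}
By \eqref{eq:modulus}, we may replace each triple by $(|x_j|)_j$ or by $(|x_j^*|)_j$ without decreasing $|\Lambda|$. This does not change $\nu_k$. We therefore assume that the triples are positive. Take $a$ and $v_k$ from Lemma~\ref{lem:direction}, and put $T_k=N_k^{a/2}$. For a positive normalized triple $y$, define
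\[
\Phi_k(y)=\sum_{j=1}^3\tau\bigl(\min(y_j^{p_j},T_k)\bigr).
\]
Clearly,
\begin{equation}\label{eq:Phi-low}
\nu_y((-\infty,\log T_k])\leq\Phi_k(y).
\end{equation}
The scalar inequality $\min(t,T)\leq t\1_{\{t<M\}}+tT/M$, with $M=e^{-R}N_k'$, shows that
\begin{equation}\label{eq:Phi-tight}
\Phi_k(y^{(k)})\to0\quad\text{if $y^{(k)}$ is tight at heights $N_k'$ with $N_k'/T_k\to\infty$.}
\end{equation}
In particular, $\Phi_k(x^{(k)})\to0$.

Fix $k$. Complete $v_k$ to a basis of $\Z^d$, and repeatedly double the other basis vectors, one at a time and in cyclic order. This gives subgroups
\[
\Z^d=\Gamma_0\supset\Gamma_1\supset\cdots,\qquad
[\Gamma_l:\Gamma_{l+1}]\leq2,\qquad\bigcap_l\Gamma_l=\Z v_k ;
\]
the chain is constant if $d=1$. Write $x^{(k,l)}=x^{(k)}_{\Gamma_l}$. We claim that
\begin{equation}\label{eq:doubling}
\Phi_k(x^{(k,l+1)})\leq2\Phi_k(x^{(k,l)}).
\end{equation}
The character of $\Gamma_l$ with kernel $\Gamma_{l+1}$ extends to $\Z^d$. Hence $E_{\Gamma_{l+1}}=\frac12(\mathrm{id}+\alpha_t)E_{\Gamma_l}$ for some $t$. For positive $\rho\in L_1$,
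\begin{equation}\label{eq:variational}
\tau(\min(\rho,T))=\min_Q\bigl\{\tau(\rho(\1-Q))+T\tau(Q)\bigr\},
\end{equation}
where $Q$ runs over the projections. Let $Q$ be optimal for $\rho$. Testing $\frac12(\rho+\alpha_t\rho)$ with $Q\vee\alpha_t(Q)$ does not increase the first term and at most doubles the second. This proves \eqref{eq:doubling}.

Put $\varepsilon=\min(\varepsilon_0,A/4)$. We show next that, for all large $k$,
\begin{equation}\label{eq:all-l}
\sup_l\Phi_k(x^{(k,l)})\leq\varepsilon .
\end{equation}
Suppose that this fails along a subsequence. Let $y^{(k)}$ be the first member of the chain $(x^{(k,l)})_l$ at which $\Phi_k$ exceeds $\varepsilon$. For large $k$ it is not the initial member, so \eqref{eq:doubling} gives
\[
\varepsilon<\Phi_k(y^{(k)})\leq2\varepsilon\leq A/2 .
\]
By Theorem~\ref{thm:relative}, $\Lambda(y^{(k)})\geq\Lambda(x^{(k)})$. In view of \eqref{eq:Phi-low}, Corollary~\ref{cor:tight}(a) applies, and a subsequence of $y^{(k)}$ is tight at some heights $N_k'$. By \eqref{eq:direction}, the ratio $N_k'/N_k^a$ is bounded below. Now \eqref{eq:Phi-tight} gives $\Phi_k(y^{(k)})\to0$, a contradiction. Thus \eqref{eq:all-l} holds.

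As $l\to\infty$, the contractions $E_{\Gamma_l}$ converge to $E_{\Z v_k}$ on polynomials, hence strongly on $L_1$. The functional \eqref{eq:variational} is Lipschitz in the $L_1$-norm. Therefore $\Phi_k(x^{(k)}_{\Z v_k})\leq\varepsilon_0$. Theorem~\ref{thm:relative} and Lemma~\ref{lem:circle} give
\[
\Lambda(x^{(k)})\leq\Lambda(x^{(k)}_{\Z v_k})\leq A+6\exp(-cT_k^c),
\]
which proves the assertion for any $a'<ac/2$.
\end{proof}

\begin{thm}[Young inequality with Beckner's constant]\label{thm:Beckner}
We have $A_*=A$. Moreover, there are $C,\gamma>0$, depending only on $p$ and $q$, such that every normalized triple satisfies
\begin{equation}\label{eq:Beckner}
|\Lambda(x)|\leq A+C\exp\bigl(-\|\widehat x_1\|_{\ell_\infty}^{-\gamma}\bigr).
\end{equation}
\end{thm}

\begin{proof}
If $A_*>A$, the definition of $A_*$ provides normalized triples with $\nu_k((-\infty,k])<1/k$ and $|\Lambda(x^{(k)})|>A_*-1/k$. Corollary~\ref{cor:tight}(a) and Proposition~\ref{prop:descent} then give $A_*\leq A$, a contradiction.

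Suppose that \eqref{eq:Beckner} fails for all $C$ and $\gamma$. Then there are normalized triples with
\begin{equation}\label{eq:contrary}
|\Lambda(x^{(k)})|>A+k\exp(-b_k^{-1/k}),\qquad b_k=\|\widehat x_1^{(k)}\|_{\ell_\infty}.
\end{equation}
Since $|\Lambda(x^{(k)})|\leq1$, we have $b_k^{-1/k}>\log k$, and so $b_k\to0$. By Corollary~\ref{cor:tight}(b), a subsequence is tight at some heights $N_k$; we keep the original indices. Let $B=[\log N_k-R,\log N_k+R]$, where $R$ is large and fixed. By \eqref{eq:mass} and \eqref{eq:Fourier}, the triple $x=x^{(k)}$ satisfies
\[
A/2\leq|\Lambda(x_1,x_2^B,x_3^B)|\leq b_k(e^RN_k)^2
\]
for large $k$. Thus eventually $b_k\geq N_k^{-3}$. Comparing \eqref{eq:contrary} with Proposition~\ref{prop:descent}, we obtain
\[
\exp(-N_k^{3/k})<\exp(-N_k^{a'}).
\]
This is false for $k>3/a'$.
\end{proof}

\section{Extremizers and stability}\label{sec:stability}

For a normalized triple, put
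\[
\beta(x)=\max_{n\in\Z^d}|\widehat x_1(n)\widehat x_2(n)\widehat x_3(n)|\in[0,1].
\]
The maximum exists because Fourier coefficients tend to zero.

\begin{lem}\label{lem:qualitative}
If $x^{(k)}$ are normalized triples with $|\Lambda(x^{(k)})|\to1$, then $\beta(x^{(k)})\to1$.
\end{lem}

\begin{proof}
It suffices to prove this along a subsequence. Lemma~\ref{lem:splitting}(i) gives $1\leq\omega^2+A(1-\omega)^2$. Since $A<1$, we have $\omega=1$. Consequently,
\begin{equation}\label{eq:UI}
\lim_{R\to\infty}\sup_k\nu_k(\R\setminus[-R,R])=0 .
\end{equation}

Omitting the index $k$ from operators, write $x_j=u_j\rho_j^{s_j}$ with $u_j$ unitary. Put
\[
\zeta(z)=(1-z)s+z\bigl(1,\tfrac12,\tfrac12\bigr),\qquad
F_k(z)=\Lambda\bigl(u_1\rho_1^{\zeta_1(z)},u_2\rho_2^{\zeta_2(z)},u_3\rho_3^{\zeta_3(z)}\bigr).
\]
For small $\delta>0$, all $\operatorname{Re}\zeta_j(z)$ lie in $[\eta,1]$ on the strip $-\delta\leq\operatorname{Re}z\leq1$. There $|F_k|\leq1$, by \eqref{eq:Young}. Restricting each $\rho_j$ to its spectral interval $[e^{-R},e^R]$ changes $F_k$ by at most $C\nu_k(\R\setminus[-R,R])^\eta$ on the strip. For fixed $R$, the resulting functions are entire and locally bounded, uniformly in $k$. By \eqref{eq:UI}, a subsequence of $F_k$ therefore converges uniformly on compact subsets of the closed strip. The limit $F$ is continuous, holomorphic in the interior, and satisfies $|F|\leq1=|F(0)|$. It is thus constant, and $|F_k(1)|\to1$.

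Set $y_1=u_1\rho_1$ and $y_j=u_j\rho_j^{1/2}$ for $j=2,3$. We have $|\widehat y_1|\leq1$ and $\|y_2\|_2=\|y_3\|_2=1$. By \eqref{eq:Fourier},
\[
|F_k(1)|\leq\frac12\sum_n|\widehat y_1(n)|\bigl(|\widehat y_2(n)|^2+|\widehat y_3(n)|^2\bigr).
\]
Hence there are $\delta_k\to0$ such that $S_k=\{n:|\widehat y_1(n)|\geq1-\delta_k\}$ satisfies
\begin{equation}\label{eq:Sk}
\sum_{n\in S_k}|\widehat y_j(n)|^2\to1,\qquad j=2,3 .
\end{equation}

We claim that $S_k$ is eventually a single point. The number $\widehat y_1(n)$ is the inner product of the unit vectors $e_n\rho_1^{1/2}$ and $u_1\rho_1^{1/2}$. If $S_k$ contains two points with difference $v\neq0$, it follows that
\[
\|e_v\rho_1^{1/2}-\lambda\rho_1^{1/2}\|_2\leq2\sqrt{2\delta_k}
\]
for some $|\lambda|=1$. The contraction $w=L^{-1}\sum_{l=0}^{L-1}\lambda^{-l}e_{lv}$ has $\|w\|_2^2=1/L$. Therefore
\[
1-2L\sqrt{2\delta_k}\leq\|w\rho_1^{1/2}\|_2
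\leq\Bigl(e^R/L+\tau\bigl(\rho_1\1_{(e^R,\infty)}(\rho_1)\bigr)\Bigr)^{1/2}.
\]
By \eqref{eq:UI}, we can fix $R$ and then $L$ so that the right-hand side is at most $\frac12$. This is impossible for large $k$, which proves the claim.

Write $S_k=\{n\}$ and let $j\in\{2,3\}$. By \eqref{eq:Sk}, $\|y_j-\lambda_je_n\|_2\to0$ for suitable $|\lambda_j|=1$. Also $\tau(\rho_j^{1/2})\geq|\widehat y_j(n)|\to1$, so $\|\rho_j^{1/2}-\1\|_2\to0$. It follows that $\|\rho_j-\1\|_1\to0$ and $\|u_j-\lambda_je_n\|_2\to0$. Since $|t^{s_j}-1|^{p_j}\leq|t-1|$ and $u_j$ is unitary, we obtain $\|x_j-\lambda_je_n\|_{p_j}\to0$. Thus $|\widehat x_j(n)|\to1$ for $j=2,3$, and $|\widehat x_1(n)|=|\Lambda(x)|+o(1)\to1$.
\end{proof}

\begin{thm}[Stability]\label{thm:stability}
Every normalized triple satisfies
\[
|\Lambda(x)|\leq1-c\bigl(1-\beta(x)\bigr).
\]
Moreover, there are $n\in\Z^d$ and scalars $\lambda_j$ of modulus one such that
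\begin{equation}\label{eq:distance}
\|x_j-\lambda_je_n\|_{p_j}^{\max(2,p_j)}\leq C\bigl(1-\beta(x)\bigr),\qquad j=1,2,3 .
\end{equation}
\end{thm}

\begin{proof}
Let $\beta=\beta(x)$ be attained at $n$, and write $\widehat x_j(n)=\lambda_j|\widehat x_j(n)|$. Then
\[
\|x_j+\lambda_je_n\|_{p_j}\geq1+|\widehat x_j(n)|\geq1+\beta ,
\]
and (U) gives \eqref{eq:distance}.

Put $z_j=x_j-\widehat x_j(n)e_n$. Then $\|z_j\|_{p_j}\leq2\|x_j-\lambda_je_n\|_{p_j}$. Since $\widehat z_j(n)=0$,
\[
\Lambda(x)=\widehat x_1(n)\widehat x_2(n)\widehat x_3(n)+\Lambda(z).
\]
At least two of the $s_j$ exceed $\frac12$, so $\sum_j\min(\frac12,s_j)\geq1+\eta$. By \eqref{eq:Young} and \eqref{eq:distance},
\[
|\Lambda(x)|\leq\beta+C(1-\beta)^{1+\eta}.
\]
This is at most $1-\frac12(1-\beta)$ when $\beta\geq\beta_0$, for some $\beta_0<1$ depending only on $p$ and $q$. If $\beta<\beta_0$, then $|\Lambda(x)|\leq1-c$ by Lemma~\ref{lem:qualitative}.
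\end{proof}

\section{The refined Young inequality and its optimality}\label{sec:main}

\begin{thm}[Refined Young inequality]\label{thm:main}
Let $1<p,q,r<\infty$ satisfy $1+\frac1r=\frac1p+\frac1q$, and let $A$ be given by \eqref{eq:A}. There are $c,C,\gamma>0$, depending only on $p$ and $q$, with the following property. For all $d\geq1$, all $\theta_1,\theta_2$, and all nonzero $x\in L_p(\T^d_{\theta_1})$ and $y\in L_q(\T^d_{\theta_2})$,
\[
\|x\star y\|_{L_r(\T^d_{\theta_1+\theta_2})}\leq
\min\Bigl\{1-c(1-b),\ A+C\exp(-b^{-\gamma})\Bigr\}\,\|x\|_p\|y\|_q ,
\]
where $b$ is given by \eqref{eq:b}. In particular, \eqref{eq:intro-additive} holds. We have $\|x\star y\|_r=\|x\|_p\|y\|_q$ if and only if $x\in\mathbb Ce_n^{\theta_1}$ and $y\in\mathbb Ce_n^{\theta_2}$ for some $n\in\Z^d$.
\end{thm}

\begin{proof}
Normalize $x$ and $y$, and choose $z$ with $\|z\|_{r'}=1$ and $\Lambda(x,y,z)=\|x\star y\|_r$. Since $\beta(x,y,z)\leq b$, the first bound follows from Theorem~\ref{thm:stability}. The second follows from Theorem~\ref{thm:Beckner} and its version with the first two entries interchanged. Since $\exp(-b^{-\gamma})\leq Cb^2$ and $b^2\leq\|\widehat x\|_{\ell_\infty}\|\widehat y\|_{\ell_\infty}$, we obtain \eqref{eq:intro-additive}.

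If $\|x\star y\|_r=1$, then $\beta(x,y,z)=1$, and \eqref{eq:distance} identifies $x$ and $y$. The converse follows from $e_n\star e_n=e_n$.
\end{proof}

\begin{proposition}[Optimality]\label{prop:optimal}
Fix $d$, $\theta_1$ and $\theta_2$.
\begin{enumerate}
\item[(i)] There are pairs with $\|x\|_p=\|y\|_q=1$, with $b<1$ arbitrarily close to $1$, and with $\|x\star y\|_r=b$.
\item[(ii)] There are pairs with $\|x\|_p=\|y\|_q=1$, with $b$ arbitrarily small, and with
\[
\|x\star y\|_r\geq A+\exp(-Cb^{-2p'}).
\]
\end{enumerate}
The constant $A$ is also optimal in \eqref{eq:intro-additive}.
\end{proposition}

\begin{proof}
By \eqref{eq:circle-form}, it suffices to give examples on $\R/\Z$. For (i), take $y=1$ and let $x$ be the normalization of $1+\varepsilon\cos2\pi t$.

For (ii), choose centred Gaussian probability densities $g_j$ such that the functions $g_j^{s_j}$ give equality in (B). Equality persists when all $g_j$ are replaced by $w^{-1}g_j(\cdot/w)$, and we make this replacement with $w>0$ small. Put
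\[
f_j=\sum_{m\in\Z}g_j(\cdot+m),\qquad x=f_1^{s_1},\qquad y=f_2^{s_2},\qquad Y=\Lambda(x,y,f_3^{s_3}).
\]
Then $\|x\|_p=\|y\|_q=1$, $\|x\star y\|_r\geq Y$, and
\begin{equation}\label{eq:b-small}
b\leq\|\widehat x\|_{\ell_\infty}\leq\int_\R g_1^{s_1}=Cw^{1/p'} .
\end{equation}

On the plane $\Pi=\{t\in\R^3:t_1+t_2+t_3=0\}$, with the measure $dt_1dt_2$, set
\[
G=\prod_{j=1}^3f_j(t_j)^{s_j},\qquad
H_j=\prod_{i\neq j}\frac{g_i(t_i)}{f_i(t_i)} .
\]
Periodization in the two variables $t_i$, $i\neq j$, gives $\int_\Pi GH_j=Y$. Moreover, $G\prod_jH_j^{1-s_j}=\prod_jg_j(t_j)^{s_j}$, whose integral is $A$. Since $\sum_j(1-s_j)=1$, we get
\[
Y-A=\int_\Pi G\,\Bigl[\sum_j(1-s_j)H_j-\prod_jH_j^{1-s_j}\Bigr].
\]
The bracket is nonnegative by the arithmetic--geometric mean inequality. Consider the disc in $\Pi$ of radius $w^3$ centred at $(\frac12,-\frac12,0)$. On this disc, $(H_1,H_2,H_3)\to(\frac12,\frac12,\frac14)$ uniformly as $w\to0$. The bracket is therefore bounded below there by a positive constant, while $G\geq\exp(-Cw^{-2})$. Enlarging $C$, we obtain $Y\geq A+\exp(-Cw^{-2})$ for small $w$. Together with \eqref{eq:b-small}, this proves (ii). It also proves the last assertion, since $\|\widehat x\|_{\ell_\infty}\|\widehat y\|_{\ell_\infty}\to0$.
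\end{proof}

\begin{remark}
The constants $c,C,\gamma$ come from arguments by contradiction and are not explicit. Taking $x=y=\1$ shows that $C\geq1-A$ in \eqref{eq:intro-additive}; we do not know whether $C=1-A$ is admissible. We also leave open the Riesz--Sobolev inequality on quantum tori: is $|\Lambda(x)|$ always bounded by the integral \eqref{eq:circle-form} for the symmetric decreasing functions $f_j$ having the same distributions as $|x_j|$?
\end{remark}

\end{document}
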